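\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newcommand{\Modasc}{\hat{A}}
\newcommand{\Prim}{\hat{A}^{\mathrm{pr}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cone}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Modified ascent sequences avoiding a monotone or a short pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic number of modified ascent sequences that avoid a monotone pattern of arbitrary length. The growth rate for $12\cdots k$ is $1/\sin^2\frac{\pi}{2k-2}$, and the one for $k\cdots21$ is determined by a single explicit equation. It follows that the generating function for $4321$ is not D-finite. We also count the sequences avoiding $111$, $211$, $1223$, $1324$ or $1342$. This completes the enumeration for patterns of length three and accounts for every entry in Cerbai's table of unsolved patterns.
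\end{abstract}

\section{Introduction}

Modified ascent sequences were introduced by Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BMCDK} as an encoding of $(\mathbf{2+2})$-free posets. Cerbai and Claesson later related their patterns to those of Fishburn permutations~\cite{CC}, and described them by means of Fishburn trees and covers~\cite{CC2}. The first enumerative conjecture about their patterns is due to Duncan and Steingr\'imsson~\cite{DS}, and was proved by Cerbai~\cite{Ce2,Ce}.

Our starting point is the paper~\cite{Ce}. It counts the sequences avoiding any pattern of length at most three other than $111$ and $211$, as well as several longer patterns. It closes with a table of unsolved cases, namely $111$, $211$, $1223$, $1324$, $1342$ and $4321$, and asks about $12\cdots k$ and $k\cdots21$ for general~$k$. The increasing pattern was understood for $k\le4$, through the work of Gil and Weiner~\cite{GW} on Fishburn permutations, and the decreasing one for $k\le3$. We know of no later progress on these problems.

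We treat all of them; see Table~\ref{tab}. Our main result, Theorem~\ref{thm_main}, is a counterpart of Regev's asymptotic formula~\cite{Re} for permutations with no long monotone subsequence. For every increasing pattern of length at least four and every decreasing pattern of length at least three, it shows that the number of avoiders of length $n$ is asymptotic to $C\mu^nn^{-\alpha}$, and it identifies $\mu$ and~$\alpha$.

\begin{table}[ht]
\centering
\def\arraystretch{1.2}
\begin{tabular}{lll}
\toprule
$y$ & $|\Modasc_n(y)|$ & Reference\\
\midrule
$111$, and all $1^k$ & explicit generating function & Section~\ref{sec_sieve}\\
$21^k$, $12^k3$ & common explicit generating function & Section~\ref{sec_sieve}\\
$211$, $1223$ & $1+\sum_{i=1}^n(i-1)i^{n-i}$ & Section~\ref{sec_sieve}\\
$1324$, $1342$ & binomial transform of Catalan & Section~\ref{sec_cat}\\
\midrule
$12\cdots k$ & $\sim C\bigl(\sin\frac{\pi}{2k-2}\bigr)^{-2n}n^{-\alpha}$ & Theorem~\ref{thm_main}\\
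$k\cdots21$ & $\sim C\mu^nn^{-\alpha}$ & Theorem~\ref{thm_main}\\
$12345$ & $\sim C(4+2\sqrt2)^nn^{-11/3}$ & Section~\ref{sec_small}\\
$4321$ & $\sim C(5+8/\sqrt3)^nn^{-1-\pi/\arccos(1/\sqrt3)}$ & Section~\ref{sec_small}\\
\bottomrule
\end{tabular}
\caption{Summary of results. The constants $C$, $\mu$ and $\alpha$ depend on the pattern.}\label{tab}
\end{table}

In Section~\ref{sec_prel}, we recall two constructions of modified ascent sequences.

In Section~\ref{sec_sieve}, we solve three infinite families of patterns by inclusion--exclusion on Fishburn covers. They include $111$, $211$ and $1223$.

In Section~\ref{sec_cat}, we use generating trees to confirm the enumeration suggested in~\cite{Ce} for $1324$ and $1342$.

In Section~\ref{sec_mono}, we encode the avoiders of a monotone pattern as walks in an orthant, and find in closed form the weights that make the walk centred. The steps are not independent, so we need a version of the local limit theorem of Denisov and Wachtel~\cite{DW} for walks driven by a finite Markov chain. It is proved in the Appendix.

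In Section~\ref{sec_final}, we list what remains open.

\section{Preliminaries}\label{sec_prel}

We follow the notation of~\cite{Ce}. A \emph{Cayley permutation} is a word whose set of letters is $[m]=\{1,\dots,m\}$ for some $m\ge0$. It \emph{avoids} the pattern $y$ if none of its subsequences is order isomorphic to $y$, equalities included. In a pattern, $a^k$ stands for $k$ copies of the letter~$a$. We write $c_n$ for the $n$th Catalan number.

\subsection{Modified ascent sequences}

A Cayley permutation $x=x_1\cdots x_n$ is a \emph{modified ascent sequence} if the leftmost copies of its letters are exactly its first entry and its ascent tops. Such a sequence begins with $1$. Each one of length $n+1\ge2$ is obtained, in a unique way, from one of length $n$ by appending
\begin{itemize}
\item an \emph{old} letter $v$, with $1\le v\le x_n$; or
\item a \emph{new} letter $v$, with $x_n<v\le\max(x)+1$, after adding $1$ to all entries that are at least $v$
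\end{itemize}
(see~\cite{CC}). A \emph{flat step} is a pair of equal adjacent entries, and a sequence with no flat step is \emph{primitive}. We let $\Modasc_n(y)$ be the set of modified ascent sequences of length $n$ that avoid $y$, and $\Prim_n(y)$ the subset of primitive ones. If $y$ has no flat step, then collapsing flat steps gives~\cite[Section~2.2]{Ce}
\begin{equation}\label{eq_binom}
|\Modasc_n(y)|=\sum_{j=1}^n\binom{n-1}{j-1}|\Prim_j(y)|\qquad(n\ge1).
\end{equation}

\subsection{Fishburn covers}

A \emph{Fishburn cover} is a list $B_1,\dots,B_m$ of nonempty multisets such that the elements of $B_i$ lie in $[i]$ and every element of $[m]$ occurs. Write each block $B_i$ in weakly decreasing order, and call it \emph{diagonal} if it contains $i$. Concatenate the diagonal blocks by increasing index. Then take the other blocks by decreasing index, and insert each $B_i$ just before the leftmost copy of $i$. Cerbai and Claesson~\cite{CC2} proved that this is a bijection from Fishburn covers to modified ascent sequences.

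\begin{lemma}\label{lem_cover}
Let $x$ be the sequence obtained from $B_1,\dots,B_m$.
\begin{enumerate}
\item The entries with no larger entry to their left are the copies of $j$ in $B_j$, for $j\in[m]$.
\item The entries with no larger entry to their right are those of $B_m$.
\item The flat steps of $x$ are those of its blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
We show that these statements hold at each stage of the construction, along with a fourth: the value of each ascent top is the index of a block already placed. All four are clear for the concatenation of the diagonal blocks. When $B_i$ is about to be inserted, the leftmost $i$ is neither the first entry nor an ascent top, so its predecessor is larger than $i$. We are therefore inserting letters smaller than $i$ between a letter larger than $i$ and $i$ itself. This preserves the four statements.
\end{proof}

\section{Patterns $1^k$, $21^k$ and $12^k3$}\label{sec_sieve}

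Let $\Modasc_y(t,q)$ count the modified ascent sequences avoiding $y$, with $t$ marking length and $q$ marking flat steps. Thus $q=1$ counts all of them and $q=0$ counts the primitive ones. Fix $k\ge1$, put $r=t/(1-qt)$, and let $Q_a$ be the sum of the terms of $(1+r)^a$ whose degree in $t$ is less than~$k$.

\begin{theorem}\label{thm_sieve}
We have
\begin{align*}
\Modasc_{1^k}(t,q)&=\sum_{b\ge0}\prod_{a=1}^b\Bigl(1-\frac1{Q_a}\Bigr),\\
\Modasc_{21^k}(t,q)=\Modasc_{12^k3}(t,q)&=\sum_{b\ge0}\prod_{a=1}^b\frac{(1+r)Q_{a-1}-1}{Q_a}.
\end{align*}
\end{theorem}
\begin{proof}
View a cover as the lower triangular matrix whose $(i,j)$ entry is the multiplicity of $j$ in $B_i$. The only condition is that no row or column is zero. By Lemma~\ref{lem_cover}(3), an entry $e\ge1$ has weight $t^eq^{e-1}$, so an unrestricted cell has weight $1+r$. By the rest of the lemma, and since $x_1=1$, the sequence avoids
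\begin{itemize}
\item $1^k$ if and only if each column has sum less than $k$;
\item $21^k$ if and only if each column has sum less than $k$ below the diagonal;
\item $12^k3$ if and only if each column but the first has sum less than $k$ outside the last row.
\end{itemize}

We handle the condition on rows by inclusion--exclusion, a standard device that for unrestricted matrices yields Zagier's series~\cite{Za}. Declare each row \emph{open} or \emph{closed}; a closed row must be zero and carries the sign $-1$. The columns are now independent. Scan them from $j=m$ down to $j=1$, and let $a$ be the number of open rows with index at least $j$. Suppose that the admissible nonzero fillings of column $j$ have weight $\alpha_a$ when row $j$ is open and $\beta_a$ when it is closed. The last row must be open, and the $a$th open row met in the scan is followed by any number of closed rows. The total weight is therefore
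\[
\sum_{b\ge0}\prod_{a=1}^b\frac{\alpha_a}{1+\beta_a}.
\]
For $1^k$ we have $\alpha_a=\beta_a=Q_a-1$. For $21^k$ we have $\alpha_a=(1+r)Q_{a-1}-1$ and $\beta_a=Q_a-1$. This proves the formulas for these two patterns.

Keep $\alpha_a=(1+r)Q_{a-1}-1$, and put $T_b=\prod_{a=1}^b\alpha_a/Q_a$. For $12^k3$, a column $j\ge2$ has weight $\alpha_a$ whether row $j$ is open or closed. If $b$ of the rows $2,\dots,m$ are open, then the two choices for the first row give the first column the signed weight $(1+r)^{b+1}-(1+r)^b=r(1+r)^b$. The case $b=0$ corresponds to $m=1$. Hence
\[
\Modasc_{12^k3}(t,q)=1+r\sum_{b\ge0}(1+r)^b\prod_{a=1}^b\frac{\alpha_a}{1+\alpha_a}=1+r\sum_{b\ge0}T_bQ_b.
\]
Summing $T_bQ_b=(1+r)T_{b-1}Q_{b-1}-T_{b-1}$ over $b\ge1$ shows that the right-hand side equals $\sum_bT_b$.
\end{proof}

In particular,
\[
\Modasc_{111}(t,1)=\sum_{b\ge0}\prod_{a=1}^b\frac{at+\binom{a+1}2t^2}{1+at+\binom{a+1}2t^2}=1+t+2t^2+4t^3+10t^4+29t^5+\cdots,
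\]
and the primitive sequences are counted by the same series with $\binom a2$ in place of $\binom{a+1}2$. The next result confirms the values suggested in~\cite{Ce} for $211$ and $1223$.

\begin{corollary}
We have $|\Prim_n(211)|=|\Prim_n(1223)|$ and
\[
|\Modasc_n(211)|=|\Modasc_n(1223)|=1+\sum_{i=1}^n(i-1)i^{n-i}.
\]
\end{corollary}
\begin{proof}
Take $k=2$, so that $Q_a=1+at$. Only the last formula remains to be proved. At $q=1$ we have $T_b=(1-t)^{-b}\prod_{a=1}^b\frac{at}{1+at}$. The ordinary and exponential generating functions of the Stirling numbers of the second kind give
\[
\prod_{a=1}^b\frac{at}{1+at}=\sum_{n\ge0}t^n\,n!\,[z^n](1-e^{-z})^b.
\]
Moreover,
\[
\sum_{b\ge0}\Bigl(\frac{1-e^{-z}}{1-t}\Bigr)^b=\frac{1-t}{e^{-z}-t}=(1-t)\sum_{i\ge1}t^{i-1}e^{iz}.
\]
Therefore $\Modasc_{211}(t,1)=(1-t)\sum_{i\ge1}t^{i-1}/(1-it)$, and we extract the coefficient of~$t^n$.
\end{proof}

Since $\Modasc_{122}(t,1)=\sum_{i\ge0}t^i/(1-it)$ by~\cite{Ce}, we also obtain
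\[
t\,\Modasc_{211}(t,1)=(1-t)\bigl(\Modasc_{122}(t,1)-1\bigr).
\]
This is the correct form of a relation between the two series proposed in the arXiv version of that paper.

\section{Patterns $1324$ and $1342$}\label{sec_cat}

\begin{theorem}
For $y\in\{1324,1342\}$ and $n\ge1$,
\[
|\Prim_n(y)|=c_{n-1}\quad\text{and}\quad|\Modasc_n(y)|=\sum_{j=0}^{n-1}\binom{n-1}jc_j.
\]
\end{theorem}
\begin{proof}
By~\eqref{eq_binom}, it is enough to count primitive sequences. Let $x'$ be the word obtained by deleting all copies of $1$ from $x$. As $x_1=1$, the sequence $x$ avoids $1324$ if and only if $x'$ avoids $213$, and it avoids $1342$ if and only if $x'$ avoids $231$.

\emph{Pattern $1324$.} Let $x$ be a primitive avoider. Then $x'$ also avoids $212$. Indeed, the last entry of an occurrence of $212$ is not a leftmost copy, so its predecessor in $x$ is larger and completes an occurrence of $213$. Label $x$ with the last letter $h$ of $x'$, or with $h=1$ if $x'$ is empty. The letters that begin a strictly decreasing pair of $x'$ are then exactly those larger than $h$. So an appended letter $v$ preserves avoidance if and only if $v\le h+1$.

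If $x$ ends with $1$, we may append the new letters $2,\dots,h+1$. If $x$ ends with $h\ge2$, we may append the old letters $2,\dots,h-1$, the new letter $h+1$, or the old letter $1$, which keeps the label $h$. In both cases we get the rule $(h)\to(2)(3)\cdots(h+1)$, with root $(1)$. This is the usual Catalan generating tree~\cite{We}, and it has $c_{n-1}$ nodes at level~$n$.

\emph{Pattern $1342$.} Let $L$ be the largest letter that begins a strictly increasing pair of $x'$, or $L=1$ if there is none. Put $h=\max(x)+1-L$. Avoidance is preserved exactly when we append $1$, an old letter $v\ge L$, or a new letter $v>L$. Appending a new letter $v$ replaces $L$ with $v-1$, while appending $1$ or the old letter $L$ leaves $L$ unchanged. By induction, a primitive avoider ends with $L+1$, $L$ or $1$.

When $L>1$, give it the label $N_h$, $O_h$ or $E_h$, respectively. When $L=1$, use $N'_h$ if it ends with $2$ and $E'_h$ if it ends with $1$. The root is $E'_1$, and the rules are
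\begin{align*}
N_h&\to N_2\cdots N_h\,O_h\,E_h, & O_h&\to N_2\cdots N_{h+1}\,E_h, & E_h&\to N_2\cdots N_{h+1},\\
N'_h&\to N_2\cdots N_h\,E'_h, & E'_h&\to N_2\cdots N_h\,N'_{h+1}.
\end{align*}
Let each label also denote the series that counts the nodes of its subtree by level, the root having weight $t$. Put $R_h=1+N_2+\dots+N_h$. The first three rules give $E_h=tR_{h+1}$, $O_h=t(1+t)R_{h+1}$ and
\[
R_h=R_{h-1}+tR_h+t^2(2+t)R_{h+1}\quad(h\ge2),\qquad R_1=1.
\]
This system determines the $R_h$ coefficient by coefficient. Hence $R_h=R^{h-1}$, where $R$ is the power series with $R=1+tR+t^2(2+t)R^2$. The last two rules give $E'_h=tR_h+t^2R_{h+1}+t^2E'_{h+1}$, and so $E'_1=(t+t^2R)/(1-t^2R)$. Let $c=1+tc^2$ be the Catalan series. Substitution shows that $R=c^2/(1+tc)$, and then
\[
E'_1=t\,\frac{1+tc+tc^2}{1+tc-t^2c^2}=tc.\qedhere
\]
\end{proof}

\section{Monotone patterns}\label{sec_mono}

Throughout this section, $K=k-1$. We treat two cases in parallel.

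In the \emph{increasing case}, $y=12\cdots k$ with $k\ge4$, and we set
\[
\ell=2,\qquad\theta=\frac{\pi}{2K},\qquad D_i=\sin i\theta,\qquad\mu=\frac1{\sin^2\theta}.
\]
In the \emph{decreasing case}, $y=k\cdots21$ with $k\ge3$. We let $\phi$ be the least positive root of
\begin{equation}\label{eq_phi}
4\sinh^2\frac{K\phi}2\,\left(\frac{\cosh((K-2)\phi/2)}{\cosh(K\phi/2)}\right)^K=1,
\end{equation}
and we set
\[
\ell=1,\qquad D_i=\cosh\Bigl(\bigl(i-\tfrac K2\bigr)\phi\Bigr),\qquad\mu=1+\frac{\cosh^2(K\phi/2)}{\sinh^2\phi}.
\]
A root exists because the left-hand side of~\eqref{eq_phi} equals
\[
(1-e^{-K\phi})^2(1+e^{-(K-2)\phi})^K(1+e^{-K\phi})^{-K},
\]
which vanishes at $0$ and exceeds $1$ for large $\phi$.

In both cases, put $d=K-\ell$. Let $\cone\subset\mathbb R^d$ be the open simplicial cone whose inward unit normals $\mathbf n_\ell,\dots,\mathbf n_{K-1}$ satisfy
\begin{equation}\label{eq_gram}
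\langle\mathbf n_i,\mathbf n_{i+1}\rangle=-\frac12\sqrt{\frac{D_{i-1}D_{i+2}}{D_iD_{i+1}}},\qquad\langle\mathbf n_i,\mathbf n_j\rangle=0\quad\text{if }|i-j|\ge2.
\end{equation}
We will see that this Gram matrix is positive definite. Let $p$ be the degree of the positive homogeneous harmonic function on $\cone$ that vanishes on the boundary. If $d=1$, then $p=1$. If $d=2$, then $p$ is $\pi$ divided by the opening angle. For all $d\ge2$, the number $p(p+d-2)$ is the first Dirichlet eigenvalue of the spherical simplex cut out by $\cone$.

\begin{theorem}\label{thm_main}
In both cases, there is a constant $C>0$ such that
\[
|\Modasc_n(y)|\sim C\,\mu^n\,n^{-p-d/2}.
\]
In the decreasing case, the same holds for $|\Prim_n(y)|$, with $\mu-1$ in place of $\mu$ and a different constant.
\end{theorem}

\subsection{A lattice walk}

We count all sequences in the increasing case, and primitive sequences in the decreasing case. We keep track of the first row of Schensted's algorithm~\cite{Sc}; for a related treatment of permutations, see~\cite{BM}. The \emph{level} of an entry is the length of the longest strictly increasing (respectively, strictly decreasing) subsequence that ends with it. A sequence avoids $y$ if and only if all levels are at most $K$.

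In the increasing case, let $a_i$ be the least final entry of a strictly increasing subsequence of length $i$, or $\max(x)+1$ if there is none. Put $a_0=0$ and $g_i=a_i-a_{i-1}$. In the decreasing case, let $a_i$ be the largest final entry of a strictly decreasing subsequence of length $i$, or $1$ if there is none. Put $a_0=\max(x)+1$ and $g_i=a_{i-1}-a_i$. Finally, let $\epsilon(j,i)\in\{0,1\}$ be the indicator of $j<i$ in the increasing case, and of $j\ge i$ in the decreasing case.

\begin{lemma}\label{lem_walk}
Suppose that the last entry of $x$ has level $j$. The ways of appending an entry of level $i$ correspond to the integers $r$ with $0\le r<g_i$. Their only effect on the gaps is
\begin{equation}\label{eq_step}
g_i\mapsto g_i-r,\qquad g_{i+1}\mapsto g_{i+1}+r+\epsilon(j,i).
\end{equation}
\end{lemma}
\begin{proof}
In both cases the last entry of $x$ equals $a_j$, and an appended letter $v$ of level $i$ becomes the new $a_i$.

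In the increasing case, $v$ has level $i$ if and only if $a_{i-1}<v\le a_i$. Write $v=a_i-r$. The letter is new if and only if $i>j$, and in that case $a_{i+1},a_{i+2},\dots$ increase by one.

In the decreasing case, an old letter $v<a_j$ has level $i>j$ if and only if $a_i\le v<a_{i-1}$. Write $v=a_i+r$. A new letter has level $i\le j$ if and only if $a_i<v\le a_{i-1}$. Write $v=a_i+r+1$; here $a_0,\dots,a_{i-1}$ increase by one. Each of these possibilities gives~\eqref{eq_step}.
\end{proof}

The sequence $x=1$ has $j=1$ and $g_1=\dots=g_\ell=1$, its other gaps being zero. By~\eqref{eq_step}, the first $\ell$ gaps never change. We may thus take as our \emph{state} the level $j\in[K]$ together with $g=(g_{\ell+1},\dots,g_K)\in\ZZ^d$.

The \emph{free walk} moves from level $j$ to any level $i\in[K]$ according to~\eqref{eq_step}, ignoring $g_{K+1}$. Here $r=0$ if $i\le\ell$, and $r\ge0$ is arbitrary if $i>\ell$. Call a step \emph{legal} if $r<g_i$. The avoiders of length $n+1$ are in bijection with the walks of $n$ legal steps from $(1,0)$. On such a walk, once level $i$ has been used, $g_i$ stays positive. Once all gaps are positive, a step is legal if and only if they remain positive.

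\subsection{Removing the drift}

Choose $u_{\ell+1}>\dots>u_K>1$, and give a step with displacement $\Delta$ the weight $u^\Delta=\prod_iu_i^{\Delta_i}$. Let $M_{ji}$ be the total weight of the steps of the free walk from level $j$ to level $i$. Let $\Lambda(u)$ be the Perron eigenvalue of the positive matrix $M$.

\begin{lemma}\label{lem_crit}
There is a choice of $u$ at which the gradient of $\Lambda$ vanishes and $\Lambda$ equals $\mu$ in the increasing case and $\mu-1$ in the decreasing case. At this point, let $\Sigma$ be the Hessian of $\log\Lambda$ in the variables $\log u_i$. The ratios $\Sigma_{ij}/\sqrt{\Sigma_{ii}\Sigma_{jj}}$ form the Gram matrix~\eqref{eq_gram}.
\end{lemma}
\begin{proof}
\emph{The eigenvalue equation.} Put $z_i=1-1/u_{i+1}$ for $\ell\le i<K$, and let $z_{\ell-1}=1$, $z_K=0$ and $b_i=z_{i-1}-z_i$. Summing geometric series gives
\[
M_{ji}=\frac{(1-z_i)^{1-\epsilon(j,i)}}{b_i}\qquad(\ell\le i\le K).
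\]
In the increasing case we also have $M_{j1}=1$. Let $t=1/\Lambda$, and let $f$ be the left Perron vector with sum $1$.

In the increasing case, put $s=-t$ and $y_i=\sum_{j>i}f_j$. In the decreasing case, put $s=t$ and $y_i=\sum_{j\le i}f_j$. Either way, $y_{i-1}$ is the sum of the $f_j$ with $\epsilon(j,i)=0$. With $e_i=y_i-y_{i-1}$, the equation $f=tfM$ reads
\begin{equation}\label{eq_rec}
e_ib_i=s(1-z_iy_{i-1})\qquad(\ell\le i\le K).
\end{equation}
The boundary conditions are $y_0=1$, $y_1=1-t$, $y_K=0$ in the increasing case, and $y_0=0$, $y_K=1$ in the decreasing case. Conversely, a solution with $t>0$ and with all $se_i$ and $b_i$ positive gives a positive eigenvector, so that $1/t=\Lambda$.

\emph{An explicit solution.} In the increasing case, take $t=\sin^2\theta$, $\lambda=\kappa=\cos\theta$ and
\[
y_i=\lambda^i\cos i\theta,\qquad z_i=\lambda^{-i}\cos i\theta.
\]
In the decreasing case, take $t=\sinh^2\phi/D_0^2$, $\lambda=D_1/D_0$, $\kappa=\cosh\phi$ and
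\[
y_i=\lambda^{i-K}\frac{\sinh i\phi}{\sinh K\phi},\qquad z_i=y_{K-i}.
\]
We use these formulas for all integers $i$. The boundary conditions hold, and the addition formulas give
\begin{gather*}
e_i=A\lambda^iD_i,\qquad b_i=B\lambda^{-i}D_{i-1},\\
D_{i-1}+D_{i+1}=2\kappa D_i,\qquad2\kappa\lambda=\lambda^2+1+s.
\end{gather*}
Here $A=-\tan\theta$ and $B=\sin\theta$ in the increasing case, while $B=\sinh\phi/(D_0\sinh K\phi)$ and $A=\lambda^{-K-1}B$ in the decreasing case. The required signs follow.

The sequences $\lambda^{-i}y_i$ and $\lambda^iz_i$ satisfy the same recurrence as $D_i$. This can be rewritten as
\begin{equation}\label{eq_shift}
e_i-sy_{i-1}=\lambda^2e_{i-1},\qquad b_i-sz_i=\lambda^2b_{i+1}.
\end{equation}
Let $I_i=e_ib_i+sz_iy_{i-1}$. By~\eqref{eq_shift},
\[
I_{i+1}-I_i=b_{i+1}(e_{i+1}-sy_i)-e_i(b_i-sz_i)=0.
\]
In the increasing case $b_1=0$, so $I_1=s$. In the decreasing case,
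\[
I_1=ABD_0D_1=\frac{t}{4\lambda^K\sinh^2(K\phi/2)}=t,
\]
by~\eqref{eq_phi}. Thus~\eqref{eq_rec} holds, and $\Lambda$ has the stated value.

\emph{First derivatives.} Regard $t$ and $z_\ell,\dots,z_{K-1}$ as independent variables. Start from the prescribed $y_{\ell-1}$, and let $Y(t,z)$ be the value of $y_K$ computed by~\eqref{eq_rec}. Then $Y(1/\Lambda,z)$ is constant in $z$. One step of the recursion has the partial derivatives
\begin{gather*}
m_i:=\frac{\partial y_i}{\partial y_{i-1}}=1-\frac{sz_i}{b_i},\qquad
\nu_i:=\frac{\partial y_i}{\partial z_i}=\frac{e_i-sy_{i-1}}{b_i},\qquad
\frac{\partial y_i}{\partial z_{i-1}}=-\frac{e_i}{b_i}.
\end{gather*}
With $P_i=m_{i+1}\cdots m_K$, the chain rule gives
\[
\frac{\partial Y}{\partial t}=\frac1t\sum_{i=1}^KP_ie_i,\qquad
\frac{\partial Y}{\partial z_i}=P_{i+1}G_i,\quad\text{where}\quad G_i=m_{i+1}\nu_i-\frac{e_{i+1}}{b_{i+1}}.
\]
At our solution, \eqref{eq_shift} shows that $m_i=\lambda D_i/D_{i-1}>0$ and $\nu_i=(A/B)\lambda^{2i+1}$. Hence $G_i=0$ for all $i$, and $\partial Y/\partial t$ is nonzero with the sign of $A$. So $\Lambda$ is stationary, and the Hessian of $\log\Lambda$ in $z$ equals the Hessian $H$ of $Y$ in $z$ divided by $t\,\partial Y/\partial t$.

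\emph{Second derivatives.} Since $G_i$ vanishes at our solution and does not involve $z_j$ for $j\ge i+2$, the matrix $H$ is tridiagonal. At the solution we have
\begin{gather*}
\frac{\partial m_{i+1}}{\partial z_i}=\frac{1-m_{i+1}}{b_{i+1}},\qquad
\frac{\partial m_{i+1}}{\partial z_{i+1}}=\frac{m_{i+1}-1-s}{b_{i+1}},\qquad
\frac{\partial\nu_i}{\partial z_i}=\frac{2\nu_i}{b_i},\\
\frac{\partial e_{i+1}}{\partial z_i}=-\nu_i,\qquad\frac{\partial e_{i+1}}{\partial z_{i+1}}=\nu_{i+1}.
\end{gather*}
Moreover, $P_i/b_i=c/(D_{i-1}D_i)$ with $c=\lambda^KD_K/B>0$. Therefore
\begin{align*}
H_{ii}&=2\nu_i\Bigl(\frac{P_{i+1}}{b_{i+1}}+\frac{P_i}{b_i}\Bigr)=\frac{4\kappa c\,\nu_i}{D_{i-1}D_{i+1}},\\
H_{i,i+1}&=-\frac{P_{i+1}}{b_{i+1}}\bigl((1+s)\nu_i+\nu_{i+1}\bigr)=-\frac{2\kappa\lambda c\,\nu_i}{D_iD_{i+1}}.
\end{align*}
As $\nu_{i+1}=\lambda^2\nu_i$, and $\nu_i$ has the sign of $A$, normalizing the diagonal to $1$ gives~\eqref{eq_gram}. At a stationary point, replacing each $z_i$ with the increasing function $\log u_{i+1}$ does not affect this normalized matrix.
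\end{proof}

\subsection{Asymptotic enumeration}

Let $Z_n=(J_n,S_n)$ be a Markov chain on $[K]\times\ZZ^d$ whose transitions are invariant under translations of $\ZZ^d$. Assume the following.
\begin{itemize}
\item[(H1)] All transition probabilities of $J$ are positive, and the increments of $S$ have an exponential moment.
\item[(H2)] Under the stationary law $\pi$ of $J$, the mean increment of $S$ is zero.
\item[(H3)] The differences between increments that can accompany one and the same transition of $J$ generate $\ZZ^d$.
\end{itemize}
By (H3), the asymptotic covariance matrix $\Sigma$ of $S$ is positive definite. Let $\tau$ be the exit time of $S$ from the open positive orthant. Let $p$ be the degree associated, as above, with the image of the orthant under $\Sigma^{-1/2}$. For a state $x$, we write $|x|$ for the norm of its position.

\begin{proposition}\label{prop_cone}
There are nonnegative functions $V$ and $\hat V$ such that, for all states $x,x'$ in the orthant,
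\[
n^{p+d/2}\,\PP_x(Z_n=x',\,\tau>n)\longrightarrow V(x)\hat V(x').
\]
The left-hand side is at most $C(1+|x|)^{2p}(1+|x'|)^{2p}$ for all $n$. Both functions are positive at all states that are far enough out and lie within a given distance of the ray through $(1,\dots,1)$. Further, $V(x)>0$ if a state where $V$ is positive can be reached from $x$ inside the orthant.
\end{proposition}

The proof is in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Take $u$ from Lemma~\ref{lem_crit}. Let $\omega$ be a positive right eigenvector of $M$, and put $h(j,g)=\omega_ju^g$. Giving the step $x\to x'$ the probability $h(x')/(\Lambda h(x))$ turns the free walk into a Markov chain $Z$. As for any exponential tilt, its stationary mean and asymptotic covariance are the gradient and the Hessian of $\log\Lambda$ in $\log u$. So (H2) holds, and $\Sigma^{-1/2}$ maps the orthant to a cone with Gram matrix~\eqref{eq_gram}. The parameter $r$ is geometrically distributed, which gives (H1). Varying $r$ changes the increment by the difference of two consecutive coordinate vectors or, when $i=K$, by the last coordinate vector. This gives (H3).

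The probability of a walk depends only on its length and endpoints. Thus the number of walks of $n$ legal steps is
\begin{equation}\label{eq_tilt}
\Lambda^n\,h(Z_0)\,\EE\bigl[h(Z_n)^{-1};\ \text{the first $n$ steps are legal}\bigr].
\end{equation}
For $x$ in the orthant, put $\Psi_n(x)=\EE_x[h(Z_n)^{-1};\tau>n]$. Since every $u_i>1$, the function $1/h$ decays exponentially in the orthant. By Proposition~\ref{prop_cone} and dominated convergence, $n^{p+d/2}\Psi_n(x)$ tends to $C'V(x)$ with $C'>0$, and is bounded by a polynomial in $|x|$.

The function $V$ is positive throughout the orthant. Indeed, with $r=0$, run repeatedly through the levels $1,2,\dots,K$ in the increasing case, or $K,\dots,2,1$ in the decreasing case. These steps are legal, and each round adds $(1,\dots,1)$ to $g$.

Let $T$ be the first time by which all levels above $\ell$ have been used. By (H1), $T$ has an exponential tail and $|Z_T|$ has moments of all orders. The function $1/h$ is bounded along legal walks. Hence the expectation in~\eqref{eq_tilt} equals
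\[
\EE\bigl[\Psi_{n-T}(Z_T);\ T\le n/2,\ \text{the first $T$ steps are legal}\bigr]
\]
up to an exponentially small error. The first $T$ steps are legal with positive probability, as the sequences $12\cdots K$ and $12\cdots K\cdots21$ show. By dominated convergence again, \eqref{eq_tilt} is asymptotic to a positive multiple of $\Lambda^nn^{-p-d/2}$.

This settles the increasing case and the primitive decreasing case. For the latter, write $a_j=|\Prim_j(y)|$. By~\eqref{eq_binom},
\[
|\Modasc_n(y)|=\Lambda(1+\Lambda)^{n-1}\,\EE[\Lambda^{-X}a_X],
\]
where $X-1$ is binomial with parameters $n-1$ and $\Lambda/(1+\Lambda)$. For each $\eta>0$, the ratio $X/n$ lies within $\eta$ of $\Lambda/(1+\Lambda)$ except with exponentially small probability. The formula for $|\Modasc_n(y)|$ follows.
\end{proof}

Two transport theorems carry this result over to permutations. Fishburn permutations avoiding $12\cdots k$ are equinumerous with $\Modasc_n(12\cdots k)$ by~\cite{CC}, so they satisfy the same formula. Likewise, the formula for $\Prim_n(k\cdots21)$ holds for the permutations in the set $\Omega_n(k\cdots21)$ of~\cite{Ce}.

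\subsection{Patterns $12345$ and $4321$}\label{sec_small}

For $1234$ and $321$ we have $d=1$, and we recover the known orders $4^nn^{-3/2}$ and $5^nn^{-3/2}$. The next two patterns have $d=2$.

For $12345$ we have $\theta=\pi/8$, so $\mu=4+2\sqrt2$. The inner product in~\eqref{eq_gram} is $-\frac12\sqrt{2-\sqrt2}=-\cos\frac{3\pi}8$. Thus $p=8/3$, and
\[
|\Modasc_n(12345)|\sim C(4+2\sqrt2)^nn^{-11/3}.
\]

For $4321$, let $F(u,v)$ count the nonempty primitive avoiders, with $t$, $u$ and $v$ marking the length, $g_2$ and $g_3$. Those whose last entry has level $1$ are counted by $t+tuF$. With $W(u,v)=\bigl(v-tu(v-1)\bigr)F(u,v)$, Lemma~\ref{lem_walk} then gives
\[
F(u,v)=t+tuF(u,v)+tu\,\frac{W(u,v)-W(v,v)}{u-v}+tv\,\frac{F(u,v)-F(u,1)}{v-1}.
\]
This equation determines
\[
F(1,1)=t+t^2+2t^3+5t^4+16t^5+61t^6+265t^7+\cdots.
\]
Unlike the series for $321$, it satisfies no linear differential equation with polynomial coefficients.

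\begin{corollary}
We have
\[
|\Modasc_n(4321)|\sim C\Bigl(5+\frac8{\sqrt3}\Bigr)^nn^{-1-\pi/\arccos(1/\sqrt3)}.
\]
The generating functions of $|\Modasc_n(4321)|$ and $|\Prim_n(4321)|$ are not D-finite.
\end{corollary}
\begin{proof}
Here $K=3$. Let $\beta=D_0/D_1=2\cosh\phi-1$. Then $4\sinh^2(3\phi/2)=\beta^3+3\beta^2-4$, so~\eqref{eq_phi} becomes $3\beta^2=4$. Hence $\lambda=\sqrt3/2$. The relation $2\kappa\lambda=\lambda^2+1+t$ gives $t=\lambda-\lambda^2$, that is, $\mu-1=4+8/\sqrt3$. The inner product in~\eqref{eq_gram} is $-\beta/2=-1/\sqrt3$, which proves the formula.

Twice the opening angle has cosine $-1/3$, so $p$ is irrational by Niven's theorem. Finally, an integer sequence asymptotic to $C\mu^nn^{-\alpha}$, with $C>0$ and $\alpha$ irrational, cannot have a D-finite generating function~\cite[Theorem~3]{BRS}.
\end{proof}

\section{Final remarks and future directions}\label{sec_final}

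Together with~\cite{Ce2,Ce}, Section~\ref{sec_sieve} gives an exact enumeration for every pattern of length three. For long monotone patterns our answer is asymptotic, and the following questions remain.
\begin{itemize}
\item We have not evaluated the constant $C$ of Theorem~\ref{thm_main}. For $d\ge3$, we know $p$ only through the eigenvalue of an explicit spherical simplex. Is $p$ irrational in all these cases? If so, the generating function is not D-finite for any $12\cdots k$ with $k\ge6$, nor for any $k\cdots21$ with $k\ge4$.
\item The exponent $11/3$ is compatible with an algebraic generating function for $12345$. Is it algebraic?
\item Is there a direct bijection between $\Modasc_n(21^k)$ and $\Modasc_n(12^k3)$ that preserves the number of flat steps?
\end{itemize}

\appendix
\section*{Appendix}

We prove Proposition~\ref{prop_cone}. For independent increments, the result is due to Denisov and Wachtel~\cite{DW}. We follow their strategy of coupling with Brownian motion and then reversing time. The one-dimensional case of walks driven by a finite chain was treated in~\cite{GLL}, and Markov chains in cones are studied in~\cite{DZ}.

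Apply $\Sigma^{-1/2}$, so that the covariance is the identity and the orthant becomes a convex cone $\cone$. A function of position is applied to a state by ignoring its level. Let $U$ be the positive harmonic function of degree $p$ on $\cone$, extended by zero, and put $w(\xi)=(1+|\xi|)^p$. The letter $C$ denotes constants independent of time and of the states. We use three standard facts.

\begin{itemize}
\item[(F1)] For every $a>0$, $\EE|S_n-S_0|^a=O(n^{a/2})$. The local limit theorem~\cite{KS} holds: for some $c_0>0$, uniformly in $x$ and $x'$,
\[
n^{d/2}\,\PP_x(Z_n=x')=c_0\,\pi(x')\,e^{-|x'-x|^2/2n}+o(1).
\]
\item[(F2)] There is a $\gamma\in(0,1/4)$ such that, for each $n$, we can couple $S$ with a Brownian motion $B$ so that
\[
\sup_{s\le n}|S_{\lfloor s\rfloor}-S_0-B_s|\le n^{1/2-2\gamma}
\]
with probability $1-O(n^{-2\gamma})$. For independent increments, see~\cite[Lemma~17]{DW}. Our case follows by applying that result to the excursions of $J$ from a fixed level. Their lengths and sizes have exponential tails. Except on an event of superpolynomially small probability, each of the first $n$ excursions ends within $n^{2/3}$ of its expected time, and the time change moves $B$ by $O(n^{1/3}\log n)$.
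\item[(F3)] Let $k_s(\xi,\eta)$ be the heat kernel of $\cone$ with killing at the boundary, and put $\Phi_f(\xi)=\int f(\eta)k_1(\xi,\eta)\,d\eta$. Then $\Phi_U=U$ and $\Phi_w(\xi)\le C|\xi|^p$. As $\xi\to0$ in $\cone$, the measure $k_1(\xi,\eta)\,d\eta/U(\xi)$ converges in total variation to a positive multiple $\varrho$ of $U(\eta)e^{-|\eta|^2/2}d\eta$. These statements follow from the series for $k_s$ in~\cite{BS}; see also~\cite[Lemma~18]{DW}. Since $\cone$ is convex, $p\ge1$ and $|\nabla U(\xi)|\le C|\xi|^{p-1}$.
\end{itemize}

\emph{Step 1: comparison with Brownian motion.} Let $f$ be $w$, $U$, or a bounded Lipschitz function. We claim that
\begin{equation}\label{eq_compare}
\bigl|\EE_x[f(S_n/\sqrt n);\tau>n]-\Phi_f(x/\sqrt n)\bigr|\le C_f\,n^{-\gamma}\,w(x/\sqrt n).
\end{equation}
On the event in (F2), the two rescaled paths stay within $n^{-2\gamma}$ of each other. If just one of them leaves $\cone$, then the minimum of the Brownian coordinate normal to some face lies within $n^{-2\gamma}$ of zero. This minimum has a bounded density, so the probability of this is $O(n^{-2\gamma})$. The claim now follows from the Cauchy--Schwarz inequality, the moment bounds in (F1), and the Lipschitz bound on $f$.

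Put $N_n(x)=\EE_x[(\sqrt n+|S_n|)^p;\tau>n]$. Write $n=m+l$ with $l\ge m$. The Markov property at time $m$ and~\eqref{eq_compare} give
\begin{multline}\label{eq_markov}
l^{p/2}\,\EE_x[f(S_n/\sqrt l);\tau>n]\\
=l^{p/2}\,\EE_x[\Phi_f(S_m/\sqrt l);\tau>m]+O\bigl(l^{-\gamma}(l/m)^{p/2}N_m(x)\bigr).
\end{multline}
Let $\delta=\gamma/p$. If $n$ is large and $m=\lceil n^{1-\delta}\rceil$, then the error term is $O(n^{-\gamma/2}N_m(x))$. Taking $f=w$ and using (F3), we get $N_n\le CN_m$. After $O(\log\log n)$ iterations, this yields
\begin{equation}\label{eq_apriori}
N_n(x)\le C(\log(n+2))^C\,w(x).
\end{equation}

\emph{Step 2: the harmonic function.} Let $v_n(x)=\EE_x[U(S_n);\tau>n]$. For $2m\le n\le4m$, equations \eqref{eq_markov} and~\eqref{eq_apriori} with $f=U$ give $|v_n-v_m|\le Cm^{-\gamma/2}w$. Summing over dyadic scales, we see that $v_n$ tends to a limit $V_0\ge0$, with
\[
|v_n-V_0|\le Cn^{-\gamma/2}w\qquad\text{and}\qquad v_n\le Cw.
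\]
Taking $n=\lceil|x|^2\rceil$ here and in~\eqref{eq_compare} shows that $V_0(x)=U(x)+O(|x|^{p-\gamma})$. Hence $V_0$ is positive far out along any interior ray, and at bounded distance from it. If a path inside $\cone$ of probability $\rho$ leads from $x$ to $x''$, then the Markov property gives $V_0(x)\ge\rho V_0(x'')$.

\emph{Step 3: the integral limit theorem.} Let $f$ be bounded and Lipschitz, let $m=\lceil n^{1-\delta}\rceil$, and suppose that $|x|\le n^{1/4}$. By (F1), the event $|S_m|>n^{1/2-\delta/4}$ has superpolynomially small probability. Off this event, $S_m/\sqrt l$ tends to zero. By (F3) and~\eqref{eq_apriori}, the right-hand side of~\eqref{eq_markov} is therefore
\[
\bigl(\varrho(f)+o(1)\bigr)v_m(x)+o(w(x)),
\]
uniformly in $x$. Since $l/n\to1$, we obtain
\begin{equation}\label{eq_integral}
\begin{gathered}
n^{p/2}\,\PP_x(S_n/\sqrt n\in\cdot\,,\ \tau>n)\longrightarrow V_0(x)\varrho\quad\text{weakly},\\
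\PP_x(\tau>n)\le Cw(x)^2n^{-p/2}.
\end{gathered}
\end{equation}
The inequality holds for all $x$, since it is trivial when $|x|>n^{1/4}$.

\emph{Step 4: the interior of the cone.} Suppose that $x_n/\sqrt n\to\xi$ and $x'_n/\sqrt n\to\eta$, with $\xi,\eta\in\cone$. We claim that
\begin{equation}\label{eq_bulk}
n^{d/2}\,\PP_{x_n}(Z_n=x'_n,\ \tau>n)/\pi(x'_n)\longrightarrow c_1k_1(\xi,\eta),
\end{equation}
where $c_1=(2\pi)^{d/2}c_0$. Decomposing at the exit time, we write the probability as
\[
\PP_{x_n}(Z_n=x'_n)-\EE_{x_n}\bigl[\PP_{Z_\tau}(Z_{n-\tau}=x'_n);\ \tau\le n\bigr].
\]
Fix $\varepsilon>0$. By (F1) and (F2), after normalization, the first term and the contribution of $\tau\le(1-\varepsilon)n$ converge to $c_1$ times their Brownian counterparts.

For the rest, consider a walk of $l$ steps with displacement $\zeta\ne0$. One of its two halves moves by at least $|\zeta|/2$. Applying the moment bound to that half, and the local bound to the other, gives
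\[
\PP(S_l-S_0=\zeta)\le C\sqrt l\,|\zeta|^{-d-1}.
\]
The distance from $S_\tau$ to $x'_n$ is at least a constant times $\sqrt n$. So $\tau>(1-\varepsilon)n$ contributes $O(\sqrt\varepsilon\,n^{-d/2})$. Letting $\varepsilon\to0$ proves~\eqref{eq_bulk}.

\emph{Step 5: time reversal.} The reversed chain, defined by $\hat\PP(b\to a)=\pi(a)\PP(a\to b)/\pi(b)$, satisfies (H1)--(H3) with the same covariance. Let $\hat V_0$ be its function from Step~2. Write $n=n_1+n_2+n_3$ with each $n_i\sim n/3$. Then $\PP_x(Z_n=x',\tau>n)$ equals
\[
\pi(x')\sum_{a,b}\PP_x(Z_{n_1}=a,\tau>n_1)\;\frac{\PP_a(Z_{n_2}=b,\tau>n_2)}{\pi(b)}\;\hat\PP_{x'}(Z_{n_3}=b,\tau>n_3).
\]
By (F1), the middle factor is $O(n^{-d/2})$ uniformly. Together with the inequality in~\eqref{eq_integral}, this gives the upper bound of Proposition~\ref{prop_cone}.

By~\eqref{eq_bulk}, the rescaled middle factor converges locally uniformly on $\cone\times\cone$, whatever the levels of $a$ and $b$. By~\eqref{eq_integral}, the two outer factors converge weakly after rescaling, and their limits give no mass to the boundary. Hence
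\[
n^{p+d/2}\,\PP_x(Z_n=x',\tau>n)\longrightarrow3^{p+d/2}c_1\,V_0(x)\,\hat V_0(x')\,\pi(x')\iint k_1\,d\varrho\,d\varrho.
\]
We take $V=V_0$ and absorb the remaining positive factors into $\hat V$. The positivity statements were proved in Step~2.\qed

\end{document}
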